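# Resale and Revenue in First-Price Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a first-price auction among asymmetric bidders whose winner may resell the good. For two bidders with regular value distributions, Hafalir and Krishna (2008) proved that this auction earns at least as much as the second-price auction. In three solvable families of examples, they later found that it also earns more than the first-price auction without resale. It has remained open whether the first comparison extends to more bidders, and whether the second holds in general.

Both answers are negative. For every $n\ge3$, the second-price auction can earn strictly more than every monotone equilibrium of the first-price auction with resale. With two bidders, permitting resale can strictly lower first-price revenue. The counterexamples are stochastically ordered, have a common support, and have log-concave densities.

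Resale does give the seller a guarantee. With no reserve price and no knowledge of the distributions, the first-price auction with resale earns at least one quarter of Myerson's optimal revenue for any number of regular bidders. With two bidders the exact guarantee is one third. Without resale there is no positive guarantee.

## 1 Introduction

A seller can rarely stop buyers from trading after an auction. When bidders are asymmetric, a first-price auction gives them a reason to trade, because the highest bid need not come from the highest value. Bidders anticipate this, so the resale market affects what the original seller earns.

Without resale, either the first-price or the second-price auction can earn more (Maskin and Riley, 2000). Hafalir and Krishna (2008) discovered that resale removes the ambiguity when there are two bidders. If the winner can make a take-it-or-leave-it offer, the first-price auction is better for all regular distributions. Their proof rests on *symmetrization*: the two bidders have the same bid distribution, however different their values are.

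Two questions remain from this work. The first is whether the ranking holds with more bidders. Virág (2013) showed that symmetrization then fails, although the first-price auction keeps its revenue advantage in the example he computes. The second is whether a seller who runs a first-price auction always gains from resale. Hafalir and Krishna (2009) showed that she does for the three main families with closed-form equilibria, and Tröger (2004) showed it when one of two values is commonly known. To our knowledge neither question has been resolved.

We resolve both. The revenue ranking fails for every $n\ge3$, even with one weak bidder and $n-1$ identical strong ones (Theorem 1). Resale can lower revenue with two bidders, even when both distributions are arbitrarily close to the same truncated normal (Theorem 2).

We then ask what resale does secure. One half of symmetrization survives with any number of bidders: nobody wins the auction more than half of the time (Proposition 2). From this we deduce that revenue is at least a quarter of the optimum, and at least a third with two bidders, where one third is best possible (Theorem 3).

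The next subsection reviews earlier work, and Section 2 sets up the model. Section 3 proves the results listed in Table 1. Section 4 discusses what remains open.

**Table 1: Summary of results.**

| Section | Setting | Result |
|---|---|---|
| §3.1 | Any $n$ | A bidder at value quantile $q$ wins the auction with probability at most $q$ (Proposition 2). |
| §3.2 | $n\ge3$ | The second-price auction can earn strictly more (Theorem 1). |
| §3.3 | $n=2$ | Resale can strictly lower first-price revenue (Theorem 2). |
| §3.4 | Any $n$ | Revenue is at least $1/4$ of the optimum. For $n=2$ the tight bound is $1/3$ (Theorem 3). |

### 1.1 Auctions with Resale & Related Literature

The literature on *first-price auctions with resale* includes Gupta and Lebrun (1999), where values become public before resale, and Garratt and Tröger (2006), where one bidder is a pure speculator. The two-bidder ranking is known to be sensitive to changes in the model. Cheng and Tan (2010) and Cheng (2011) examine the roles of regularity and of bargaining power at resale, and Virág (2016) introduces a reserve price. We keep regularity, a zero reserve, and full bargaining power for the winner. Zheng (2014) proved that a monotone equilibrium exists with any number of bidders.

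A second literature concerns *design with an aftermarket*. Zheng (2002) gives conditions under which an informed seller attains the optimal revenue despite resale. Caillaud and Robert (2005) use a designed resale stage to help a seller who does not know the distributions. Babaioff et al. (2021) study welfare guarantees in the presence of aftermarkets.

Our guarantee belongs to the literature on *simple versus optimal auctions*. Without resale, Hartline, Hoy and Taggart (2014) obtain a constant fraction of optimal revenue from a first-price auction that has bidder-specific monopoly reserves, or duplicates of every bidder. Theorem 3 needs neither. Its proof uses the idea of charging misallocation to threshold payments (Hartline and Roughgarden, 2009) and the comparison of a concave revenue curve with a triangle (Dhangwatnotai, Roughgarden and Yan, 2015). The proof of Theorem 2 recovers values from bids as in Guerre, Perrigne and Vuong (2000). It also expands revenue to second order around symmetry, as Gavious and Minchuk (2014) do without resale.

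## 2 Modeling Considerations

### 2.1 Private Values

There are $n\ge2$ risk-neutral bidders with independent private values. The value $v_i$ has distribution $F_i$ on $[0,\bar v_i]$, with a continuous positive density $f_i$ and quantile function $V_i=F_i^{-1}$. Each distribution is *regular*, meaning that the virtual value
$$\psi_i(v)=v-\frac{1-F_i(v)}{f_i(v)}$$
is strictly increasing. Log-concave densities are regular. We repeatedly use the identity
$$\mathbb E[\psi_i(v_i)\mathbf 1\{v_i>p\}]=p\,(1-F_i(p)).\tag{1}$$

### 2.2 Auction and Resale

The seller runs a first-price auction with no reserve and uniform tie-breaking. The winner and her bid are announced, while losing bids stay private. The winner then runs the optimal auction of Myerson (1981) against her beliefs. With two bidders this is a take-it-or-leave-it offer.

When bids increase with values, the winner learns that each loser $i$ satisfies $F_i(v_i)\le q$ for some $q$. The virtual value of this truncated distribution is the *score*
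$$J_i(v;q)=v-\frac{(q-F_i(v))^+}{f_i(v)}.$$
The winner sells to the loser with the highest score if that score exceeds her own value. The buyer pays the lowest value at which she would still have bought. The formula also covers a loser who underbid and whose value lies above the truncation, and we put $J_i(v;q)=v$ for $v>\bar v_i$.

We have $J_i=(1-\alpha)v+\alpha\psi_i$, where the weight $\alpha=(q-F_i)^+/(1-F_i)$ is nonincreasing in $v$. Hence $\psi_i\le J_i\le v$, and $J_i$ is strictly increasing in $v$.

For $y\ge0$, let $P_i(y;q)$ be the solution of $J_i(P_i;q)=y$. This is the monopoly price of a seller with cost $y$. It is continuous, strictly increasing in $y$, and nondecreasing in $q$. It satisfies $P_i(y;q)\ge y$, with equality when $y\ge V_i(q)$.

### 2.3 Equilibrium and Benchmarks

A *monotone equilibrium* is a perfect Bayesian equilibrium with this resale stage in which each bidding function $\beta_i$ is nondecreasing, and is strictly increasing on the values that win with positive probability. We do not assume that it is continuous or differentiable.

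**Proposition 1.** *A monotone equilibrium exists.*

Existence for general $n$ is due to Zheng (2014). Appendix A gives a self-contained proof under our assumptions.

We compare four revenues:

- $\mathrm{Rev}(\mathrm{FPR})$ is the expected winning bid in a given monotone equilibrium with resale.
- $\mathrm{Rev}(\mathrm{FP})$ is the equilibrium revenue of the first-price auction without resale, where nobody bids above her value.
- $\mathrm{Rev}(\mathrm{SP})$ is the expected second-highest value. This is the second-price benchmark of Hafalir and Krishna (2008): bids are truthful and no resale occurs.
- $\mathrm{OPT}=\mathbb E\max\{0,\psi_1(v_1),\dots,\psi_n(v_n)\}$ is Myerson's optimal revenue.

## 3 Results

### 3.1 Bidding with Resale

We begin with the part of symmetrization that holds for every $n$.

**Proposition 2 (One-sided symmetrization).** *In every monotone equilibrium, bidder $i$ with value $v$ wins the auction with probability at most $F_i(v)$.*

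The proof takes two lemmas. Fix $q\in[0,1]^n$ and write $\phi_i=V_i(q_i)$ and $H_i=\prod_{j\ne i}q_j$. Let $\mathbf 1_{-i}$ indicate that $v_k\le\phi_k$ for all $k\ne i$, and let $\mathbf 1_{-ij}$ indicate the same for all $k\ne i,j$. Given a pair $i,j$, put $M=\max\{0,J_k(v_k;q_k):k\ne i,j\}$. Define
$$A_i(v,q)=\mathbb E\big[\max\{v,J_k(v_k;q_k):k\ne i\}\,\mathbf 1_{-i}\big],$$
$$L_{ij}(v,q)=\mathbb E\big[(v-P_i(\phi_j\vee M;q_i))^+\,\mathbf 1_{-ij}\big].$$
When $H_i>0$, the ratio $S_i=A_i/H_i$ is the value of winning, including the option to resell. The term $L_{ij}$ accounts for the surplus from losing to $j$ and then buying from her.

**Lemma 1.**

*(a) The function $K_{ij}=\partial A_i/\partial q_j-L_{ij}$ is continuous and nondecreasing in $v$, and*
$$K_{ij}(v,q)=\mathbb E\big[\min\{P_j(v\vee M;q_j),\,P_i(\phi_j\vee M;q_i)\}\,\mathbf 1_{-ij}\big].\tag{2}$$

*(b) Where $H_i>0$, the value $S_i(v,q)$ is strictly increasing in $v$ and nondecreasing in $q$.*

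*(c) The marginal price $c_{ij}=K_{ij}(\phi_i,q)/\prod_{k\ne i,j}q_k$ satisfies $c_{ij}=c_{ji}$. If $\phi_i\le\phi_j$ and $H_i>0$, then $c_{ij}\ge S_i(\phi_i,q)$.*

*Proof.* For $y\ge0$,
$$\mathbb E\big[\max\{y,J_j(v_j;s)\}\mathbf 1\{F_j(v_j)\le s\}\big]=\int_0^sP_j(y;r)\,dr.\tag{3}$$
Indeed, both sides equal $ys$ when $s\le F_j(y)$. For larger $s$ the left side is $ys+\max_{p\ge y}(p-y)(s-F_j(p))$, whose derivative in $s$ is $P_j(y;s)$ by the envelope theorem. Consequently
$$\partial A_i/\partial q_j=\mathbb E[P_j(v\vee M;q_j)\mathbf 1_{-ij}].$$

Let $z=P_i(\phi_j\vee M;q_i)$, so that $z\ge\phi_j\vee M$. If $v\ge z$, then $P_j(v\vee M;q_j)=v$. If $v\le z$, then $P_j(v\vee M;q_j)\le z$. In both cases, subtracting $(v-z)^+$ gives the minimum in (2). This proves (a).

The right side of (3), divided by $s$, is nondecreasing in $s$. Also, all rival scores are negative with positive probability. These two facts give (b).

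At $v=\phi_i$, formula (2) is symmetric in $i$ and $j$. If $\phi_i\le\phi_j$, the minimum is its first term. Since (3) is at most $sP_j(y;s)$, part (c) follows. ∎

Now take nondecreasing strategies with bid distributions $G_1,\dots,G_n$. Suppose that $G=\prod_jG_j$ has no atoms, and let $\underline b=\max\{b:G(b)=0\}$. We evaluate the objects above at $q(b)=(G_1(b),\dots,G_n(b))$. The payoff of value $v$ from a bid $b>\underline b$ is
$$\Pi_i(v,b)=A_i(v,q(b))-bH_i(b)+\sum_{j\ne i}\int_{s>b}L_{ij}(v,q(s))\,dG_j(s).\tag{4}$$
Let $N(b)$ be the set of bidders $i$ with $b\in\operatorname{supp}G_i$. Consider the following condition, for all $b>\underline b$ and $i\in N(b)$:
$$b\ \text{maximizes}\ \Pi_i(\phi_i(b),\cdot)\ \text{on}\ (\underline b,\infty),\quad\text{and}\quad S_i(\phi_i(b),q(b))\ge b.\tag{E}$$

**Lemma 2.** *Assume (E).*

*(a) If $b>\underline b$ and $i\in N(b)$, then $H_i(b')<H_i(b)$ for all $b'<b$. In particular, $|N(b)|\ge2$.*

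*(b) For every $i$, we have $H_i\le G_i$ on $[\underline b,\infty)$ and $H_i(\underline b)=0$.*

*Proof.* If (a) failed, a slightly lower bid would reduce the payment in (4) and change nothing else.

For (b), discard the bids $b>\underline b$ at which some $i\in N(b)$ has $G_i(b)=G_i(\underline b)$. There are at most $n$ of them. For any other $b>\underline b$ and any $i\in N(b)$, there is a bid $b'\in(\underline b,b)$ with $i\in N(b')$ and $\phi_i(b')<\phi_i(b)$. By (E) and Lemma 1(b), we have $S_i(\phi_i(b),q(b'))>b'$.

The sum in (4) is nonincreasing in the bid, so the optimality of $b$ forces $S_i(\phi_i(b),q(b))>b$. Lemma 1(c) then gives
$$c_{ij}>b\qquad\text{for distinct }i,j\in N(b).\tag{5}$$

Parametrize bids by $\tau=b+\sum_jG_j(b)$. Then $b$ and all $G_j$ are Lipschitz in $\tau$. Consider a point, not discarded, where they are all differentiable, and write $\lambda_j=\dot G_j/G_j$. Note that $\lambda_j>0$ implies $j\in N(b)$. The first-order condition for (E) is
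$$\sum_{j\ne i}(c_{ij}-b)\lambda_j=\dot b\qquad\text{for all }i\in N(b).\tag{6}$$

We have $\dot b>0$. Otherwise some $\lambda_j$ is positive, and (6) for another member of $N(b)$ contradicts (5).

Fix $i\in N(b)$. For each other $j\in N(b)$, bidder $j$'s equation (6) and the symmetry of $c_{ij}$ give $(c_{ij}-b)\lambda_i\le\dot b$. Therefore
$$\dot b\,\lambda_i=\sum_{j\ne i}\lambda_j(c_{ij}-b)\lambda_i\le\dot b\sum_{j\ne i}\lambda_j .$$
Thus $\lambda_i\le\sum_{j\ne i}\lambda_j$, and this is trivial for $i\notin N(b)$.

It follows that $H_i/G_i$ is nondecreasing. It tends to one as $b\to\infty$, so $H_i\le G_i$ above $\underline b$, and at $\underline b$ by right-continuity. Finally, $H_i(\underline b)^2\le G(\underline b)=0$. ∎

*Proof of the proposition.* An atom of $G$ would require an interval of values to share a bid that wins with positive probability. So $G$ has no atoms.

If $b=\beta_i(v)>\underline b$, then $v=\phi_i(b)$ and the first part of (E) holds. Bidding zero secures at least the sum in (4), which gives the second part. Both parts extend to the support by continuity.

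By Lemma 2, a bid of at most $\underline b$ wins with probability zero. A bid $b=\beta_i(v)>\underline b$ wins with probability $H_i(b)\le G_i(b)=F_i(v)$. ∎

We record two revenue formulas. Let $U_i(v)$ be equilibrium utility, and let $X_i(v)$ be the probability of owning the good after resale. Value zero never wins the auction and gains nothing as a buyer, so $U_i(0)=0$. Any value can imitate the entire strategy of another, and resale payments cancel among bidders. Myerson's envelope argument therefore gives
$$U_i(v)=\int_0^vX_i(t)\,dt,\qquad \mathrm{Rev}(\mathrm{FPR})=\mathbb E[\psi_o(v_o)],\tag{7}$$
where $o$ is the final owner.

When $n=2$, Lemma 2 shows that $G_1=G_2$ and that their support is an interval. At each quantile $q$, label the bidders $s$ and $w$ so that $V_s(q)\ge V_w(q)$. Then $c_{12}=p(q):=P_s(V_w(q);q)$, and (6) reads $d(qb)=p(q)\,dq$. We recover the formula of Hafalir and Krishna (2008):
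$$\mathrm{Rev}(\mathrm{FPR})=\int_0^1b\,d(q^2)=2\int_0^1(1-q)\,p(q)\,dq.\tag{8}$$

### 3.2 Many Bidders: First-Price vs Second-Price Auction

**Theorem 1 (Reversal of the ranking).** *For every $n\ge3$ there is a positive, nondecreasing, log-concave density $f$ on $[0,1]$ with the following property. If bidders $1,\dots,n-1$ have density $f$ and bidder $n$ is uniform on $[0,1]$, then $\mathrm{Rev}(\mathrm{FPR})<\mathrm{Rev}(\mathrm{SP})$ in every monotone equilibrium.*

The strong bidders will be almost uniform on $[1/2,1]$. On that interval all bidders have the same virtual value function, so misallocation costs revenue. Competition at the highest bid forces some misallocation.

*Proof.* Let $f(v)=C\exp\big(-\kappa((1/2-v)^+)^3\big)$, where $C\in(1,2)$ normalizes the density. Write $F$ for its distribution and $\psi$ for its virtual value. Then $\delta:=F(1/2)\to0$ as $\kappa\to\infty$. Since $f$ is nondecreasing, $\psi(v)\le2v-1$, with equality on $[1/2,1]$. Bidder $n$ has virtual value $2v-1$ throughout.

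Let $v_*$ be the highest value. By (7), $\mathrm{Rev}(\mathrm{FPR})\le\mathbb E[2v_o-1]$. Myerson's formula for the second-price auction gives
$$\mathrm{Rev}(\mathrm{SP})=\mathbb E[2v_*-1]-(n-1)\int_0^{1/2}\big(1-F(v)-(1-v)f(v)\big)\,vF(v)^{n-2}\,dv.$$
Because $n\ge3$, the subtracted term is at most $n\delta$. Hence
$$\mathrm{Rev}(\mathrm{SP})-\mathrm{Rev}(\mathrm{FPR})\ge2\,\mathbb E[v_*-v_o]-n\delta.\tag{9}$$

Let $\bar b$ be the top of the support of $G$. By Lemma 2(a), $N(\bar b)$ contains a strong bidder, say bidder 1. Thus $U_1(1)=\Pi_1(1,\bar b)=1-\bar b$. Bidder $n$ can also win for sure by bidding $\bar b$, so $U_n(1)\ge U_1(1)$. By (7), this says that $\int_0^1X_n\ge\int_0^1X_1$.

The efficient allocation probabilities are $X_1^*=vF^{n-2}$ and $X_n^*=F^{n-1}$. They satisfy the opposite inequality by a fixed margin. As $\kappa\to\infty$,
$$\Delta:=\int_0^1(X_1^*-X_n^*)\,dv\ \longrightarrow\ \int_{1/2}^1(2v-1)^{n-2}(1-v)\,dv=\frac1{4n(n-1)}.$$

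Let $\mu=\Pr[v_o<v_*]$. Bidder $n$ has density one. Bidder 1 has density at least one on $[1/2,1]$, and $X_1^*\le\delta$ below $1/2$. Therefore
$$\Delta\le\int_0^1(X_1^*-X_1)\,dv+\int_0^1(X_n-X_n^*)\,dv\le\delta+2\mu.$$

All densities are at most two, so some pair of values lies within $t$ of each other with probability at most $2n^2t$. It follows that
$$\mathbb E[v_*-v_o]\ge\int_0^\infty(\mu-2n^2t)^+dt=\frac{\mu^2}{4n^2}.$$
For large $\kappa$, the right side of (9) is therefore at least $(\Delta-\delta)^2/(8n^2)-n\delta>0$. This bound does not depend on the equilibrium. ∎

The opposite strict ranking also occurs for every $n$. If all bidders but one have negligible values, then $\mathrm{Rev}(\mathrm{SP})$ is negligible, whereas Theorem 3 below keeps $\mathrm{Rev}(\mathrm{FPR})$ bounded away from zero. A general ranking of the two formats thus holds exactly when $n=2$.

### 3.3 Two Bidders: Resale vs No Resale

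We next hold the auction format fixed and ask whether the seller should welcome resale. Lebrun (2006) shows that the auction without resale has a unique equilibrium when the distributions have positive continuous densities, share a lower endpoint, and have strictly log-concave distribution functions near that endpoint. The distributions constructed below meet these conditions.

**Theorem 2 (Resale can lower revenue).** *Let $Y$ have a smooth positive density $f$ on $[0,\bar v]$ with $(\log f)''<0$. Suppose that, for some $v\in(0,\bar v)$,*
$$-\frac{f'(v)}{f(v)}\,\big(v-\mathbb E[Y\mid Y\le v]\big)>8.\tag{10}$$
*Then there are log-concave densities $f_1,f_2$ on $[0,\bar v]$, arbitrarily close to $f$ in the uniform norm, such that $F_1\le F_2$ and $\mathrm{Rev}(\mathrm{FPR})<\mathrm{Rev}(\mathrm{FP})$.*

The standard normal distribution restricted to $[0,4]$ qualifies. At $v=3.5$ the left side of (10) exceeds $3.5\,(3.5-\sqrt{2/\pi})>9$.

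*Proof.* Let $V$ be the quantile function of $Y$, and let $b(q)=q^{-1}\int_0^qV$ be the symmetric equilibrium bid. Then $b$ is smooth on $[0,1]$, $b'>0$, and $V=b+qb'$. Put $k=q^2b'$, so that $k'=qV'$.

**A family with constant revenue without resale.** Take a smooth function $u$ on $[0,1]$ with $u(1)=u'(1)=0$. For small $t>0$, define quantile functions $V_+$ and $V_-$ by
$$r_\pm(q)=qe^{\pm tu(q)},\qquad V_\pm(r_\pm(q))=b(q)+\frac{qb'(q)}{1\mp tqu'(q)}.$$
They have the same endpoints as $V$, and they converge to $V$ with all derivatives as $t\to0$. Their densities are therefore log-concave for small $t$. Expanding in $t$ gives
$$V_\pm=V\pm ta+O(t^2)\quad\text{in }C^1[0,1],\qquad a:=ku'-k'u.$$

Let bidder $\pm$ bid $b(q)$ at quantile $r_\pm(q)$. Without resale, her payoff from bidding $b(s)$ with value $v$ is $(v-b(s))r_\mp(s)$. Its derivative in $s$ is $r_\mp'(s)\big(v-V_\pm(r_\pm(s))\big)$, so these strategies form the equilibrium. Since $r_+r_-=q^2$, its revenue is
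$$\mathrm{Rev}(\mathrm{FP})=\int_0^1b\,d(q^2)=\int_0^1b'(1-q^2)\,dq$$
for every $t$.

**Revenue with resale.** Changing variables and integrating by parts gives
$$\int_0^1(1-r)V_\pm(r)\,dr=\int_0^1b'\left[\frac{1-r_\pm^2}2\pm r_\pm(1-r_\pm)\frac{2tqu'}{1\mp tqu'}\right]dq.$$
Adding the two identities and expanding, we obtain
$$\int_0^1(1-q)(V_++V_-)\,dq=\mathrm{Rev}(\mathrm{FP})+4t^2\int_0^1k\left[q(1-q)u'^2+(1-2q)uu'-\frac{u^2}2\right]dq+O(t^3).$$

Write the resale price as $p(q)=V_s(q-z)$ with $z\ge0$. Its defining equation is $V_w(q)=p-zV_s'(q-z)$, so $z=O(t)$. Taylor's formula gives
$$V_s(q)=p+zV_s'(q-z)+\tfrac12z^2V''(q)+O(t^3).$$
Subtracting these two equations yields $z=t|a|/V'+O(t^2)$. Adding them then yields, uniformly in $q$,
$$2p=V_++V_--\frac{t^2a^2V''}{2V'^2}+O(t^3).$$
By (8), we conclude that $\mathrm{Rev}(\mathrm{FPR})-\mathrm{Rev}(\mathrm{FP})=4t^2\,T[u]+O(t^3)$, where
$$T[u]=\int_0^1k\left[q(1-q)u'^2+(1-2q)uu'-\frac{u^2}2\right]dq-\int_0^1(1-q)\frac{a^2V''}{8V'^2}\,dq.$$

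**Choice of the perturbation.** We have $V''/V'^2=-f'/f$ and $k/q=V-b$. So (10) says that $q/k<V''/(8V'^2)$ at some $q_0\in(0,1)$.

Fix a nonzero, nonnegative, smooth function $\chi$ with compact support. For small $h>0$, set
$$\chi_h(q)=\chi\Big(\frac{q-q_0}h\Big),\qquad u_h(q)=-k(q)\int_q^1\frac{\chi_h}{k^2}.$$
For $u=u_h$ we get $a=\chi_h$. Moreover, $u_h=O(h)$ and $u_h'=\chi_h/k+O(h)$ uniformly. Hence
$$T[u_h]=\int_0^1(1-q)\chi_h^2\left[\frac qk-\frac{V''}{8V'^2}\right]dq+O(h^2).$$
The integral is negative and of exact order $h$, so we can fix $h$ with $T[u_h]<0$.

Finally, take $u=u_h-\eta(1-q)^2$, with $\eta>0$ small enough that $T[u]<0$. Then
$$a=\chi_h+\eta\big(2k(1-q)+k'(1-q)^2\big)$$
is positive on $(0,1)$ and has simple zeros at both endpoints. Since $V_+$ and $V_-$ agree at the endpoints, the $C^1$ expansion gives $V_+\ge V_-$ for small $t$. Taking $V_1=V_+$ and $V_2=V_-$ completes the proof. ∎

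The loss comes from the last term of $T$. Where the density falls, the reseller's monopoly price lies below the midpoint of the two marginal values, and bids are averages of these prices. Condition (10) makes this effect dominant.

### 3.4 First-Price vs Optimal Auction

Although both rankings fail, resale protects the seller against arbitrary asymmetry.

**Theorem 3 (Revenue guarantee).**

*(a) For any $n\ge2$ regular bidders, every monotone equilibrium satisfies $\mathrm{Rev}(\mathrm{FPR})\ge\mathrm{OPT}/4$.*

*(b) For $n=2$, it satisfies $\mathrm{Rev}(\mathrm{FPR})\ge\mathrm{OPT}/3$, and the constant $1/3$ cannot be increased.*

We prepare part (a) with two lemmas. Fix a bidder $i$ and the other values $v_{-i}$. Let $B$ be the highest rival bid, which exceeds $\underline b$ almost surely. Put
$$\varepsilon=1-G_i(B),\qquad m=\max\{0,\psi_j(v_j):j\ne i\}.$$
Thus $\varepsilon$ is the conditional probability that $i$ wins the auction. By Lemma 2, $\varepsilon\le1-H_i(B)$, and the right side is uniformly distributed on $[0,1]$.

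The final owner has the highest score at the winning bid, where the winner's score is her value. Bidder $i$'s score equals $J_i(v_i;1-\varepsilon)$ whether she wins or loses. As $v_i$ rises, this score rises strictly. The winning bid weakly rises, so the rival scores weakly fall.

Hence $i$ is the final owner exactly when $v_i$ exceeds a threshold $\theta$, up to a null set. The highest score is nonnegative and $J_j\ge\psi_j$. So, whenever $\theta<\bar v_i$,
$$J_i(\theta;1-\varepsilon)\ge m.\tag{11}$$

With expectations over $v_i$ only, define
$$x=1-F_i(\theta),\qquad R=\theta x,\qquad \ell=\mathbb E[(m-\psi_i)^+\mathbf 1\{v_i>\theta\}],$$
$$x^*=\Pr[\psi_i>m],\qquad\pi=\mathbb E(\psi_i-m)^+.$$
Here $R$ is the virtual surplus collected from $i$, and $\ell$ is the virtual surplus lost by allocating to her. Let
$$g(\varepsilon,y)=\frac{(2\varepsilon-y)^+}{2-y}.$$
On $[0,1]^2$ this function is nondecreasing in $\varepsilon$, nonincreasing in $y$, and at most $\varepsilon$.

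**Lemma 3.** $\ell-R\le\pi\,g(\varepsilon,x^*)$.

*Proof.* If $x\le x^*$, then $\ell=0$. Otherwise put $z=m-\psi_i(\theta)\ge0$. Regularity gives $\ell\le z(x-x^*)$. By (1) and (11), $\pi-\ell=(\theta-m)x\ge0$.

We first show that $\ell x\le\varepsilon\pi$. This is clear if $x\le\varepsilon$. If $x>\varepsilon$, then (11) reads $\varepsilon\theta+(x-\varepsilon)\psi_i(\theta)\ge mx$, that is, $z(x-\varepsilon)\le\varepsilon(\theta-m)$. Multiplying by $x$ gives $\ell(x-\varepsilon)\le\varepsilon(\pi-\ell)$, as required.

Next, regularity and (1) give
$$\psi_i(\theta)(1-x)\ge\mathbb E[\psi_i\mathbf 1\{v_i\le\theta\}]=-\theta x.$$
So $z(1-x)\le m(1-x)+\theta x\le\theta$, and hence $\ell(1-x)\le\theta(x-x^*)$.

Adding the two bounds shows that $D:=\ell-R$ satisfies $D\le\varepsilon\pi-\theta x^*$. Moreover, $\theta\ge R\ge\pi-\ell$, so $2\theta\ge\pi-D$. Substituting gives $(2-x^*)D\le(2\varepsilon-x^*)\pi$. ∎

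**Lemma 4.** *Let $1\ge y_1\ge\dots\ge y_n\ge0$. Suppose that $0\le\alpha_i\le1-y_i/2$ for all $i$, and that $\sum_i\alpha_i\le2(1-y_1y_2)$. Then $\sum_i\alpha_iy_i\le1-\prod_i(1-y_i)$.*

*Proof.* Set $y_3=0$ if $n=2$. The left side is at most
$$(1-y_1/2)(y_1-y_3)+(1-y_2/2)(y_2-y_3)+2y_3(1-y_1y_2).$$
Subtracting this from $1-(1-y_1)(1-y_2)(1-y_3)$ leaves
$$\tfrac12(y_1-y_2)^2+y_3\left[\tfrac14+3(y_1-\tfrac12)(y_2-\tfrac12)\right].$$
This is nonnegative if $(y_1-\frac12)(y_2-\frac12)\ge0$. Otherwise $y_3<1/2$ and that product is at least $-(y_1-y_2)^2/4$, so the expression is again nonnegative. ∎

*Proof of the theorem.* **Part (a).** Restore the bidder index. By (1) and (7), $\mathrm{Rev}(\mathrm{FPR})=\sum_i\mathbb ER_i$. Splitting $\mathrm{OPT}$ according to the final owner gives
$$\mathrm{OPT}=\sum_i\mathbb E[R_i+\ell_i]=2\,\mathrm{Rev}(\mathrm{FPR})+\sum_i\mathbb E[\ell_i-R_i].\tag{12}$$

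For $t\ge0$, let $y_i(t)=\Pr[\psi_i>t]$. Then $\pi_i=\int_{m_i}^\infty y_i(t)\,dt$, and $y_i(t)\le x_i^*$ on this range. By Lemma 3,
$$\mathbb E[\ell_i-R_i]\le\frac12\int_0^\infty\alpha_i(t)y_i(t)\,dt,\qquad\alpha_i(t):=2\,\mathbb E\big[g(\varepsilon_i,y_i(t))\mathbf 1\{m_i\le t\}\big].$$

Fix $t$ and order the bidders by decreasing $y_i(t)$. Since $\varepsilon_i$ is bounded by a uniform variable,
$$\alpha_i\le2\int_0^1g(\varepsilon,y_i)\,d\varepsilon=1-y_i/2.$$
Since $g\le\varepsilon$, we also have $\alpha_i\le2\Pr[i\text{ wins the auction and }m_i\le t]$. These events are disjoint, and on each of them at most one virtual value exceeds $t$. Hence $\sum_i\alpha_i\le2(1-y_1y_2)$.

Lemma 4 now gives
$$\sum_i\mathbb E[\ell_i-R_i]\le\frac12\int_0^\infty\Pr\big[\max_i\psi_i>t\big]\,dt=\frac{\mathrm{OPT}}2.$$
Together with (12), this proves (a).

**Part (b).** We use the notation of (8). At quantile $q$, let $r=F_s(p)$, and let $W(q)=(q-r)(p-V_w)$ be the weaker bidder's resale profit. By (1) and regularity,
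$$(1-q)V_s\le(1-r)p-(q-r)\psi_s(p).$$
The equation $J_s(p;q)=V_w$ gives $(q-r)\psi_s(p)=(q-r)p-(1-r)(p-V_w)$. Therefore
$$(1-q)(V_s-p)\le(1-q)(p-V_w)+W(q).\tag{13}$$

We claim that $W(q)\le\int_0^q(p-V_w)$. Write $W=W_1+W_2$, where
$$W_i(q)=\max_{y\ge V_j(q)}(y-V_j(q))(q-F_i(y)),\qquad j\ne i.$$
Each $W_i$ is continuous and vanishes at zero. Monopoly profit is nonincreasing in cost, so by (3) the upper right derivative of $W_i$ is at most $P_i(V_j(q);q)-V_j(q)$. These two bounds sum to $p-V_w$, which proves the claim.

It follows that $\int_0^1W\le\int_0^1(1-q)(p-V_w)$. Integrating (13) and using (8), we get
$$3\,\mathrm{Rev}(\mathrm{FPR})\ge2\int_0^1(1-q)(V_s+2V_w)\,dq\ge\sum_{i=1}^22\int_0^1(1-q)V_i\,dq.$$
The curve $(1-q)V_i(q)$ is concave and nonnegative, so twice its integral is at least its maximum, which is $\mathbb E\psi_i^+$. Since $\mathbb E\psi_1^++\mathbb E\psi_2^+\ge\mathrm{OPT}$, the bound follows.

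For tightness, let bidder 2 be uniform on $[0,\gamma]$, and let
$$F_1(v)=\frac{v}{(1-\gamma)(1+v)}\quad\text{on }[0,1/\gamma-1].$$
This distribution is regular, with $\psi_1(v)=\gamma(1+v)^2-1$. Posting the price $\gamma^{-1/2}-1$ to bidder 1 earns $(1-\sqrt\gamma)^2/(1-\gamma)$, which tends to one as $\gamma\to0$.

When $F_1(v)\le q$, we have $J_1(v;q)\ge(1-q)(1+v)^2-1$. Thus
$$p(q)\le\gamma+\sqrt{\frac{1+\gamma}{1-q}}-1.$$
By (8), $\mathrm{Rev}(\mathrm{FPR})\le\gamma+\frac43\sqrt{1+\gamma}-1$, which tends to $1/3$. ∎

In the last example, $\mathrm{Rev}(\mathrm{FP})$ and $\mathrm{Rev}(\mathrm{SP})$ are both at most $\gamma$. Resale can therefore raise revenue by an unbounded factor. Since $\mathrm{Rev}(\mathrm{FP})\le\mathrm{OPT}$, it can lower revenue by a factor of at most four.

## 4 Conclusion

The superiority of the first-price auction under resale is specific to two bidders (Theorem 1). Even with two bidders, a first-price seller may prefer to prohibit resale (Theorem 2). The benefit that holds for all regular distributions is a floor on revenue. Resale keeps any single bidder from dominating the auction (Proposition 2), and this secures a constant fraction of the optimum without a reserve price (Theorem 3).

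Several questions remain. The best guarantee that is uniform in $n$ lies between $1/4$ and $1/3$, and we have determined the exact constant only for two bidders. Our counterexamples establish strict reversals, but not how large they can be. Theorem 2 orders the bidders by first-order stochastic dominance, and resale may still always help under stronger orders such as reverse hazard rate dominance. Finally, we treat monotone equilibria with undisclosed losing bids and a winner who sets the resale terms. Whether the guarantee extends to other disclosure and bargaining rules is open.

## A Proof of Proposition 1

**A restricted game.** Fix $\omega>\max_i\bar v_i$. For large $\Lambda$, let $\mathcal K_\Lambda$ be the set of $\Lambda$-Lipschitz distribution functions on $[0,\omega]$ that vanish at zero. This set is convex and compact in the uniform norm.

For a profile in $\mathcal K_\Lambda^n$, define $\Pi_i$ by (4) at all bids. It is jointly continuous in the profile, the value and the bid. By Lemma 1(a), $\partial_b\Pi_i$ is nondecreasing in $v$. Holding $\Pi_i$ fixed, the monotone strategy with bid distribution $\widehat G$ earns
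$$\int_0^1\Pi_i(V_i(r),\widehat G^{-1}(r))\,dr=\text{const}+\int_0^\omega\!\int_{\widehat G(b)}^1\partial_b\Pi_i(V_i(r),b)\,dr\,db.$$
This payoff is concave in $\widehat G$, and jointly continuous in $\widehat G$ and the profile.

The Kakutani–Fan–Glicksberg theorem gives a profile in which each distribution is a best reply within $\mathcal K_\Lambda$. By increasing differences, the monotone coupling of values and bids is optimal. So each bidder's strategy is also optimal among all randomized strategies whose bid distribution lies in $\mathcal K_\Lambda$.

**The limit path.** Parametrize each fixed point by $\tau=b+\sum_jG_j(b)\in[0,\omega+n]$. Along a subsequence $\Lambda\to\infty$, these paths converge uniformly to a nondecreasing Lipschitz path $(b(\tau),q(\tau))$. The payoffs converge uniformly to $\Pi_i(v,\tau)$, defined by (4) along this path.

Let $\sigma(b_0)=\max\{\tau:b(\tau)=b_0\}$, and call $i$ *active* at $\tau$ if $\tau\in\operatorname{supp}dq_i$. If $i$ is active at $\tau$, then
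$$\Pi_i(\phi_i(\tau),\tau)\ge\Pi_i(\phi_i(\tau),\sigma(b_0))\qquad\text{for all }b_0\in[0,\omega).\tag{14}$$

Suppose not. Then, for some $\eta>0$ and all large $\Lambda$, a positive mass of values located near $\tau$ strictly prefers every bid in $[b_0+\eta,b_0+2\eta]$. The bidder's own bid density is at most $\Lambda/2$ on a subset of this interval of length at least $\eta-2/\Lambda$. Moving those values uniformly onto that subset is feasible for large $\Lambda$ and profitable, a contradiction.

Write $S_i(\tau)=S_i(\phi_i(\tau),q(\tau))$. Then
$$S_i(\tau)\ge b(\tau)\quad\text{whenever $i$ is active at $\tau$ and }H_i(\tau)>0.\tag{15}$$
This is trivial if $b(\tau)=0$, and follows from (14) with $b_0=0$ otherwise.

**No atom at a winning bid.** Suppose that $b=b^*$ on a maximal nondegenerate interval $[\tau_1,\tau_2]$, and that all $q_k(\tau_2)>0$. By (15), $b^*<\omega$, so $\tau_2$ is an available deviation in (14).

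Let $t_k$ be the first time at which $q_k$ reaches $q_k(\tau_2)$. Bidder $k$ is active at $t_k$. The largest of these times, say $t_j$, equals $\tau_2$. Let $t_i$ be the second largest.

*Case 1: $t_i<\tau_1$.* The rivals' coordinates are constant on $[t_i,\tau_2]$. Value $\phi_j(\tau_2)$ gains by moving to $\sigma(b(t_i))$, which only lowers her payment.

*Case 2: $\tau_1\le t_i<\tau_2$.* Only $q_j$ moves on $[t_i,\tau_2]$, and both $i$ and $j$ are active at $t_i$. At that time, the one with the lower $\phi$ has $H>0$. So Lemma 1(c) and (15) give $c_{ij}(t_i)\ge b^*$.

At $v=\phi_i$, the minimum in (2) is nondecreasing in $q_j$. On the positive-probability event $M=0$ it is strictly increasing, since it equals $P_i(\phi_j;q_i)$ for $\phi_j\le\phi_i$ and $P_j(\phi_i;q_j)$ thereafter. Thus $c_{ij}>b^*$ on $(t_i,\tau_2]$. By moving to $\tau_2$, value $\phi_i(t_i)$ gains
$$\prod_{k\ne i,j}q_k\int_{t_i}^{\tau_2}(c_{ij}-b^*)\,dq_j>0.$$

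*Case 3: $t_i=\tau_2$.* Just before $\tau_2$, only bidders in $I=\{k:t_k=\tau_2\}$ move. Each $k\in I$ is active at earlier times arbitrarily close to $\tau_2$, with a smaller value. By (15) and Lemma 1(b), $S_k(\tau_2)>b^*$. Hence $c_{ik}(\tau_2)>b^*$ for all $k\in I\setminus\{i\}$. By continuity of $K_{ik}$, a value of $i$ that is active slightly before $\tau_2$ gains by moving to $\tau_2$.

Each case contradicts (14).

**The equilibrium.** Let $\tau_0$ be the last time at which $\prod_jq_j=0$. We have shown that $b$ is strictly increasing from $\tau_0$ onward. Let value $v$ of bidder $i$ bid $b(\tau)$, where $\tau$ is her first active time with $q_i(\tau)=F_i(v)$.

The resulting bid distributions are $G_j=q_j\circ\sigma$. Their product has no atoms, $\underline b=b(\tau_0)$, and the strategies are strictly increasing above $\underline b$. Bids of at least $\omega$ give negative payoffs, so (14) and (15) imply (E).

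Lemma 2 now gives $H_i(\underline b)=0$ for every $i$. Thus a bid of at most $\underline b$ loses almost surely and earns $\Pi_i(v,\tau_0)$. Also, $\Pi_i(v,\cdot)$ is constant on $[0,\tau_0]$, because $0\le\sum_jL_{ij}\,dq_j\le\omega\,dH_i$. Inequality (14) therefore says that every value bids optimally.

Winning bids of at most $\underline b$ have probability zero even after a unilateral deviation, so any sequentially rational continuation can be assigned to them. After every other winning bid, the resale auction of Section 2.2 is optimal for the winner and truthful for the losers. This is a monotone equilibrium. ∎
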